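# On the sharp limits of data-based price discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller observes the valuations and covariates of $n$ buyers and wants to earn as much as the best rule in a given class of pricing rules. How much revenue must she give up? We answer this question for every class whose prices are bounded away from zero, with no assumption on the distribution of buyers. Against the best rule in hindsight, the minimax deficiency equals the apparent gain that revenue maximization finds in placebo data, up to the ratio of the highest to the lowest price. Against the best rule for the population, it is given by an explicit formula in the fat-shattering dimension, up to a logarithmic factor. If that dimension has order $\gamma^{-q}$ at scale $\gamma$, the exact rate is $n^{-1/2}$ for $q<1$ and $n^{-1/(q+1)}$ for $q>1$. For Lipschitz or monotone rules of one covariate, the exact rate is $(\log n)^{3/4}/\sqrt n$.

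## 1 Introduction

A monopolist who knows demand can only gain from a richer set of pricing rules. One who estimates demand can lose, because a richer set also fits noise better. Xie, Zhu and Shishkin (2022) quantify this tension for third-degree price discrimination (3PD). With one covariate, smooth densities and strongly concave revenue, they show that the minimax revenue deficiency is of order $n^{-1/2}$, against $n^{-2/3}$ for uniform pricing.

Their underlying question is how much data 3PD requires. Sellers use many covariates and many kinds of rules, and they can seldom verify that revenue is concave. For classification and regression, learning theory answers the corresponding question for every class at once. Those results do not settle pricing, since revenue drops to zero when a price passes the valuation.

This paper gives such an answer for pricing. Let $\mathcal P$ be any class of rules with prices in $[a,1]$, where $a>0$. There are three main results.

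First, consider a placebo experiment. Keep the covariates and draw new valuations independently from the equal-revenue distribution, under which every price in $[a,1]$ earns $a$. Let $G_n$ be the expected amount by which the best rule appears to beat $a$. For every list of covariates and every $n$,
$$G_n\ \le\ \text{minimax deficiency against the best rule in hindsight}\ \le\ G_n/a .$$
This holds both for sequential sales and for truthful auctions with unlimited supply.

Second, let $\mathrm{fat}(\gamma)$ be the fat-shattering dimension of $\mathcal P$, and put
$$\Psi_n=\sup_{\gamma>0}\ \min\Big\{\gamma,\ \sqrt{\gamma\,\mathrm{fat}(\gamma)/n}\Big\}.\tag{1}$$
The minimax deficiency $\mathscr R_n$ of pricing from an i.i.d. sample satisfies
$$\frac a{20}\,\Psi_n\ \le\ \mathscr R_n\ \le\ C\,\Psi_n\log^{3/2}(2/\Psi_n).$$
The logarithm disappears when $\mathrm{fat}(\gamma)\asymp\gamma^{-q}$ with $q\ne1$. For instance, norm-bounded linear and kernel rules have rate exactly $n^{-1/3}$. The best earlier dimension-free guarantee that we know of is $n^{-1/4}$.

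Third, the one-covariate problem of Xie, Zhu and Shishkin lies at the excluded value $q=1$. Without distributional assumptions, its rate is exactly $(\log n)^{3/4}/\sqrt n$. Once the optimal price is Lipschitz in the covariate, all their remaining assumptions are therefore worth at most a factor of order $(\log n)^{3/4}$. The result also shows that the logarithm in the general formula cannot be removed entirely.

### 1.1 Related literature

**Pricing with covariates.** Balcan, Blum, Hartline and Mansour (2008) give upper bounds for general classes through covering numbers. Devanur, Huang and Psomas (2016) treat a stochastically ordered signal. Norm-bounded linear rules are studied by Mohri and Muñoz Medina (2014), Liu, Paes Leme and Schneider (2020), and Huh and Kandasamy (2025). The last paper allows adversarial covariates, and its bound gives $\tilde O(n^{-1/4})$ per buyer. For Lipschitz rules of $d$ covariates, Cesa-Bianchi, Gaillard, Gentile and Gerchinovitz (2017) obtain $\tilde O(n^{-1/(d+2)})$ in a harder model with censored feedback.

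The closest upper bound is due to Han, Zhou, Flores, Ordentlich and Weissman (2020). For adversarial first-price bidding against Lipschitz rules of one variable, they obtain $O(\log n/\sqrt n)$ per round. They combine chaining with the observation that one of several nearby actions is always nearly best. We use that observation in Theorems 2 and 3.

**Worst-case benchmarks.** The equal-revenue lower bound argument comes from Goldberg, Hartline, Karlin and Saks (2004). Chen, Gravin and Lu (2014) characterize attainable monotone benchmarks by one equal-revenue inequality for each upward-closed set of valuation profiles. They also use the conversion of a monotone payment into a random price that appears below. Theorem 1 shows that, for the benchmark generated by a class of rules, a single expectation controls the additive loss, even in sequential sales. Its counterpart in binary prediction is Cover (1965). Simulating future data follows Cesa-Bianchi and Shamir (2011) and Rakhlin, Shamir and Sridharan (2012). Blum and Hartline (2005) use fictitious bids in online auctions and introduce auctions with public attributes.

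**Complexity measures and matching.** The role of fat-shattering in regression is due to Bartlett, Long and Williamson (1996) and Alon, Ben-David, Cesa-Bianchi and Haussler (1997). The exponent $3/4$ comes from planar matching (Shor, 1986; Leighton and Shor, 1989), as does the idea of building a curve from tents whose slopes accumulate like a random walk. Our lower bound must also defeat sellers who price outside the class, which calls for a branching family of such curves.

## 2 Setup

A buyer has a valuation $Y\in[0,1]$ and a covariate $X$ in a measurable space $\mathcal X$. Their joint distribution $F$ is arbitrary. A price $u$ earns $r(u,y)=u\mathbf 1\{u\le y\}$, and a measurable rule $p:\mathcal X\to[0,1]$ earns $R(p,F)=\mathbb E\,r(p(X),Y)$. A price cut never costs more than its size:
$$r(u,y)-r(u',y)\le u-u'\qquad\text{for }u'\le u.\tag{2}$$
Fix a nonempty class $\mathcal P$ of rules. It has *floor* $a$ if all its prices lie in $[a,1]$.

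**Assumption 1.** There is a countable $\mathcal P_0\subseteq\mathcal P$ such that, on every finite set of covariates, each rule in $\mathcal P$ is a limit from below of rules in $\mathcal P_0$.

This measurability condition is maintained throughout and holds in all our examples. Since $r$ is left-continuous in the price, suprema over $\mathcal P$ on a finite sample may be taken over $\mathcal P_0$.

In the *sample problem*, a strategy maps $n$ i.i.d. draws from $F$ to a rule $\check p$. It may randomize, and $\check p$ need not belong to $\mathcal P$. Its deficiency is the bracket in
$$\mathscr R_n(\mathcal P)=\inf_{\check p}\sup_F\Big[\sup_{p\in\mathcal P}R(p,F)-\mathbb E\,R(\check p,F)\Big].$$
If $\mathcal P$ contains the optimal 3PD rule for $F$, this is the deficiency studied by Xie, Zhu and Shishkin.

In the *hindsight problem*, the covariates $\mathbf x=(x_1,\dots,x_n)$ are known and the valuations are arbitrary. Consider
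$$\inf_{\check p_1,\dots,\check p_n}\ \sup_{\mathbf y\in[0,1]^n}\ \frac1n\Big[\sup_{p\in\mathcal P}\sum_i r(p(x_i),y_i)-\mathbb E\sum_i r(\check p_i,y_i)\Big].$$
Call this $\mathscr S_n(\mathbf x)$ when the random price $\check p_i$ may depend only on earlier valuations. Call it $\mathscr A_n(\mathbf x)$ when $\check p_i$ may depend on all valuations except $y_i$, as in a truthful auction. Clearly $\mathscr A_n\le\mathscr S_n$.

The equal-revenue distribution $\mathrm{ER}(b)$ lives on $[b,1]$ and has $\mathbb P(Z\ge u)=b/u$ there. For a class with floor $a>0$, the *placebo gain* is
$$G_n(\mathbf x)=\mathbb E\sup_{p\in\mathcal P}\frac1n\sum_i r(p(x_i),Z_i)-a,\qquad Z_i\ \text{i.i.d. }\mathrm{ER}(a).$$

Points $x_1,\dots,x_d$ are *$\gamma$-shattered* if there are levels $\ell_j$ such that, for every $\sigma\in\{\pm1\}^d$, some $p\in\mathcal P$ has $\sigma_j(p(x_j)-\ell_j)\ge\gamma$ for all $j$. The supremum of such $d\geq 0$ is $\mathrm{fat}(\gamma)$, and $\Psi_n$ is defined by (1).

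**Notation.** We write $z_+=\max\{z,0\}$. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants unless stated otherwise. We read $0\cdot\log^{3/2}(2/0)$ as $0$.

## 3 The padded ERM strategy and two variants

### 3.1 Prices with a floor

The first strategy applies empirical revenue maximization (ERM) to data padded with placebo buyers. It prices buyer $t$, whose covariate is $x$, as follows.

1. Put $\xi_i(u)=r(u,Z_i)/a-1$ with independent $Z_i\sim\mathrm{ER}(a)$. Give each rule the score
$$A(p)=\sum_{i<t}r(p(x_i),y_i)+\sum_{i>t}\xi_i(p(x_i)).\tag{3}$$
2. Compute
$$V(y)=\sup_p\{A(p)+r(p(x),y)\},\qquad M=\mathbb E_{Z_t}\sup_p\{A(p)+\xi_t(p(x))\}.$$
3. Let $\mu$ be the Stieltjes measure of the nondecreasing function $(V-M)_+$ on $[0,1]$. Draw the price from $\mu(du)/u$, placing any remaining probability on the price $1$.

The proof shows that $\mu(du)/u$ has mass at most one. In the sample problem, draw $t$ uniformly from $\{1,\dots,n\}$, form (3) from the sample, and let $x$ be the new buyer's covariate.

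**Theorem 1.** *Let $\mathcal P$ have floor $a>0$. Then $\mathscr S_n(\mathbf x)\le G_n(\mathbf x)/a$ for all $n$ and $\mathbf x$. In the sample problem, the deficiency of padded ERM under any $F$ is at most $\mathbb E\,G_n(X_1,\dots,X_n)/a$.*

The strategy needs no estimate of the complexity of $\mathcal P$, and its guarantee adapts to the distribution of the covariate.

### 3.2 Prices without a floor

Now let $U_i$ be independent and uniform on $[0,2]$, and form the score (3) with
$$\xi_i(u)=3\big(u-2\cdot\mathbf 1\{U_i<u\}\big).$$
Call $p$ a *near-leader* if $A(p)>\sup A-1$. The *near-leader strategy* posts the infimum of $p(x)$ over all near-leaders. Define
$$D_n(\mathbf x)=\mathbb E\sup_{p\in\mathcal P}\frac1n\sum_i\big(p(x_i)-2\cdot\mathbf 1\{U_i<p(x_i)\}\big).$$

**Theorem 2.** *The following hold for every class $\mathcal P$ and every $\mathbf x$.*

*(i) $\mathscr S_n(\mathbf x)\le3D_n(\mathbf x)$. In the sample problem, the deficiency of the near-leader strategy is at most $3\,\mathbb E D_n(X_1,\dots,X_n)$.*

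*(ii) $D_n(\mathbf x)\lesssim\Psi_n\log^{3/2}(2/\Psi_n)$.*

*(iii) If $\mathrm{fat}(\gamma)\asymp\gamma^{-q}$ as $\gamma\to0$, with $0<q\ne1$, then $D_n(\mathbf x)\lesssim n^{-1/\max\{2,q+1\}}$. Here the constants may depend on $\mathcal P$.*

The proof of (i) uses only (2) and $0\le r\le1$. Theorem 2 therefore also covers reserve prices in second-price auctions with arbitrarily correlated bids.

### 3.3 ERM with a markdown

Plain ERM can fail completely. If $X$ is uniform on $[0,1]$ and $Y\equiv3/4$, the Lipschitz rule $\frac34+\frac14\min_i|x-X_i|$ maximizes empirical revenue and earns nothing. A small markdown repairs this.

**Theorem 3.** *Suppose that $(p-t)_+\in\mathcal P$ whenever $p\in\mathcal P$ and $t\ge0$. There is $\varepsilon\asymp\Psi_n+1/n$ with the following property. If $\hat p$ maximizes average empirical revenue over $\mathcal P$ to within $\varepsilon$, then the rule $(\hat p-2\varepsilon)_+\in\mathcal P$ has deficiency $\lesssim(\Psi_n+1/n)\log^2(2n)$ under every $F$.*

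## 4 Information-theoretic limits

### 4.1 Arbitrary classes

**Theorem 4.** *Let $\mathcal P$ have floor $a>0$.*

*(i) $\mathscr A_n(\mathbf x)\ge G_n(\mathbf x)$.*

*(ii) $\mathscr R_n(\mathcal P)\ge a\Psi_n/20$, even if $F$ is restricted to distributions for which $\mathcal P$ contains an optimal 3PD rule.*

Some floor is needed. If $\mathcal P$ consists of $\{0,1\}$-valued rules, the constant price $1$ matches all of them, however large the class is.

Combining Theorems 1, 2 and 4 gives the characterization.

**Corollary 1.** *Let $\mathcal P$ have floor $a>0$.*

*(i) $G_n(\mathbf x)\le\mathscr A_n(\mathbf x)\le\mathscr S_n(\mathbf x)\le G_n(\mathbf x)/a$ for all $n$ and $\mathbf x$.*

*(ii) $a\Psi_n\lesssim\mathscr R_n(\mathcal P)\lesssim\Psi_n\log^{3/2}(2/\Psi_n)$. In particular, $\mathscr R_n(\mathcal P)\to0$ if and only if $\mathrm{fat}(\gamma)<\infty$ for all $\gamma>0$.*

*(iii) Under the condition of Theorem 2(iii), $\mathscr R_n(\mathcal P)\asymp n^{-1/\max\{2,q+1\}}$, with constants depending on $\mathcal P$.*

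For the last claim in (ii), note that $\Psi_n\le\delta$ holds exactly when
$$n\ \ge\ \delta^{-2}\sup_{\gamma>\delta}\gamma\,\mathrm{fat}(\gamma).$$

### 4.2 One covariate

Take $\mathcal X=[0,1]$. Let $\mathcal L$ consist of the nondecreasing $1$-Lipschitz rules with prices in $[1/2,1]$. Let $\mathcal V_B$ consist of all rules with total variation at most $B$.

**Theorem 5.** *If $\mathcal L\subseteq\mathcal P\subseteq\mathcal V_B$, then for $n\ge2$,*
$$\mathscr R_n(\mathcal P)\asymp(\log n)^{3/4}/\sqrt n,$$
*with constants depending only on $B$. The lower bound holds with $X$ uniform.*

### 4.3 Sketches of the proofs

For Theorem 1, view $V(y)-M$ as a debt created by a buyer with valuation $y$. A random price can cover this debt for every $y$ provided that, for each $b$, the average debt under $\mathrm{ER}(b)$ is at most $b$. For $b\ge a$, the measure $\mathrm{ER}(b)$ is bounded by $1/a$ times $\mathrm{ER}(a)$. One placebo buyer of weight $1/a$ thus pays for all $b$ at once.

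Formula (1) reflects a variance. If two prices are $\gamma$ apart and both are nearly optimal, only a fraction of order $\gamma$ of valuations can lie between them. Their revenue difference then has variance of order $\gamma$, and choosing between such prices in $d$ markets costs $\sqrt{\gamma d/n}$.

For Theorem 5, we stack $L\asymp\log n$ scales of choices between two tents. Their slopes can be of order $s=L^{-1/2}$ without violating the Lipschitz constraint on most of the domain. Each scale costs $\sqrt{s/n}$, for a total of $L^{3/4}/\sqrt n$.

## 5 Examples

In the first four rows below, the rules are $\min\{1,(b+f)_+\}$, with $b\in\mathbb R$ and $f$ in the stated set. The orders of $\mathrm{fat}$ are standard. Upper bounds come from Theorem 2. Lower bounds come from Theorem 4 applied to the subclass $3/4+f/4$, which has floor $1/2$ and the same order of $\mathrm{fat}$. The last row is Theorem 5.

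| Class | $\mathrm{fat}(\gamma)$ | Exact order of $\mathscr R_n$ |
|---|---|---|
| Unit $\beta$-Hölder ball on $[0,1]^d$, $d<\beta$ | $\gamma^{-d/\beta}$ | $n^{-1/2}$ |
| Unit $\beta$-Hölder ball on $[0,1]^d$, $d>\beta$ | $\gamma^{-d/\beta}$ | $n^{-\beta/(\beta+d)}$ |
| Unit Lipschitz ball on $[0,1]^d$, $d\ge2$ | $\gamma^{-d}$ | $n^{-1/(d+1)}$ |
| $\langle w,x\rangle$, with $w,x$ in the unit ball of $\ell_2$ | $\gamma^{-2}$ | $n^{-1/3}$ |
| $1$-Lipschitz or monotone rules on $[0,1]$ | $\gamma^{-1}$ | $(\log n)^{3/4}n^{-1/2}$ |

## 6 Discussions

For $q>1$, a seller needs order $\delta^{-(q+1)}$ observations to come within $\delta$ of the best rule. Discretizing the class at the single scale $\delta$ would call for $\delta^{-(q+2)}$. For $q<1$, discrimination has the same distribution-free rate as a choice between two fixed prices. The curse of dimensionality thus begins exactly at $q=1$.

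These results assume observed valuations and make no claim of computational efficiency. They also leave aside the small-sample comparison of $K$-markets and uniform ERM raised by Xie, Zhu and Shishkin.

**An open problem.** The hindsight problem is characterized within the factor $1/a$ for every class with floor $a$. For the sample problem, the largest possible gap between $\mathscr R_n$ and $\Psi_n$ lies between the powers $3/4$ and $3/2$ of $\log(2/\Psi_n)$. Is there an explicit quantity that determines $\mathscr R_n$ up to constants for every such class?

## Appendix A. Proofs for upper bounds

**Lemma A.1.** *Let $\xi_1,\dots,\xi_n$ be i.i.d. copies of a bounded random function $\xi$ of the price. Suppose that, given any bounded score $A$ and covariate $x$, a strategy draws a price $\check u$ such that, for all $y$,*
$$\sup_p\{A(p)+r(p(x),y)\}-\mathbb E\,r(\check u,y)\le\mathbb E\sup_p\{A(p)+\xi(p(x))\}.\tag{4}$$
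*Put $\Phi_0(\mathbf x)=\mathbb E\sup_p\sum_i\xi_i(p(x_i))$. With the score (3), the strategy has hindsight deficiency at most $\Phi_0(\mathbf x)/n$, and sample deficiency at most $\mathbb E\Phi_0(X_1,\dots,X_n)/n$.*

*Proof.* Define
$$\Phi_t=\mathbb E\sup_p\Big\{\sum_{i\le t}r(p(x_i),y_i)+\sum_{i>t}\xi_i(p(x_i))\Big\}.$$
Averaging (4) over $\xi_{t+1},\dots,\xi_n$ gives $\Phi_t-\mathbb E\,r(\check p_t,y_t)\le\Phi_{t-1}$. Summing over $t$ proves the first claim, because $\Phi_n$ is the best total revenue in hindsight.

Now let the data be i.i.d. The rule $x\mapsto\check p_t(x)$ is built without $(X_t,Y_t)$, so $\mathbb E\,r(\check p_t(X_t),Y_t)=\mathbb E\,R(\check p_t,F)$. Also $\mathbb E\Phi_n\ge n\sup_pR(p,F)$. Taking expectations in the first claim proves the second. ∎

**Proof of Theorem 1.** Here $\Phi_0=nG_n/a$, so it suffices to verify (4). Each $\xi(p(x))$ has mean zero, so $M\ge\sup A$.

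*Step 1.* We show that
$$\mathbb E\,V(Z^b)-b\le M\qquad\text{for }b\in[a,1],\ Z^b\sim\mathrm{ER}(b).\tag{5}$$
Let $Z\sim\mathrm{ER}(a)$ generate $\xi$. Let $E$ be an event with $\mathbb P(E\mid Z)=b\mathbf 1\{Z\ge b\}$. Then $\mathbb P(E)=a$, and $Z$ has law $\mathrm{ER}(b)$ given $E$. For $u\in[a,1]$,
$$\mathbb E[\xi(u)\mathbf 1_{E^c}]=-\mathbb E[\xi(u)\mathbf 1_E]=a-\mathbb E\,r(u,Z^b)\ge a-b.$$
Split the expectation defining $M$ over $E$ and $E^c$, and apply Jensen's inequality on $E^c$. This gives
$$M\ge\mathbb E\sup_p\{aA(p)+r(p(x),Z^b)-a\}+(1-a)\sup A+a-b\ge\mathbb E\,V(Z^b)-b.$$

*Step 2.* Put $W=(V-M)_+$. If $W\equiv0$, then (4) is immediate. Otherwise let $b=\inf\{y:V(y)>M\}$. We have $b\ge a$, since $V(y)=\sup A\le M$ for $y<a$.

The measure $\mu$ lives on $[b,1]$. It satisfies $\mu[0,y]\ge W(y)$, with equality at $y=1$ and at all continuity points of $W$. The only atom of $Z^b$ is at $1$, and $V(Z^b)>M$ almost surely. Hence, by (5),
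$$\int\frac bu\,\mu(du)=\mathbb E\,\mu[0,Z^b]=\mathbb E\,V(Z^b)-M\le b.$$
So $\mu(du)/u$ has mass at most one. A buyer with valuation $y$ pays at least $\mu[0,y]\ge V(y)-M$ in expectation, which is (4). ∎

**Proof of Theorem 2(i).** Here $\Phi_0=3nD_n$, and we again verify (4). Normalize $\sup A=0$. Let $\ell$ be the posted price and $M$ the right side of (4). Since $\xi$ has mean zero, $M\ge0$.

A rule with $A(p)\le-1$ contributes at most $0$ to the left side of (4). By (2), a near-leader $p$ with price $u=p(x)$ contributes at most $A(p)+u-\ell$.

Fix $\eta\in(0,1)$. Choose $p_0$ with $A(p_0)>-\eta$, and let $u_0=p_0(x)$. Choose a near-leader $p_1$ with price $u_1\le\min\{u_0,\ell+\eta\}$. If $u<u_0$, replacing $p$ by $p_0$ lowers $A(p)+u-\ell$ by at most $\eta$. So assume $u\ge u_0$.

In the supremum defining $M$, select $p$ when $U\ge1$, select $p_1$ when $u_1\le U<u_0$, and select $p_0$ otherwise. Subtracting the mean-zero variable $\xi(u_0)$ gives
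$$M\ge\frac{A(p)+3(u-u_0)}2+\frac{u_0-u_1}2\big[-1+6-3(u_0-u_1)\big]-\eta.$$
The square bracket is at least $2$, and $A(p)\le0$. Thus $M\ge A(p)+u-u_1-\eta\ge A(p)+u-\ell-2\eta$. Let $\eta\to0$. ∎

Let $H(u)$ be the logarithm of the largest size of a $u$-separated subset of $\mathcal P$ in $L_2(\nu)$, over all finitely supported probability measures $\nu$. Write $u_k=2^{-k}$.

**Lemma A.2.** *For every integer $J\ge1$,*
$$D_n(\mathbf x)\lesssim u_J+\sum_{k=1}^J\Big(\sqrt{u_kH(u_k)/n}+H(u_k)/n\Big).$$

*Proof.* Identify rules with their price vectors, use the norm $\|p\|^2=n^{-1}\sum_ip_i^2$, and put $\varepsilon=u_J$. Let $S(p)=\sum_i(p_i-2\cdot\mathbf 1\{U_i<p_i\})$. Let $T_0$ be a single rule, and let $T_k$ be a maximal $u_k$-separated set for $k\ge1$. Choose $\pi_kp\in T_k$ within $u_k$ of $p$.

*Step 1: chaining.* The difference $S(p)-S(q)$ is a sum of independent centered variables bounded by $2$. Its variance is at most $2n\|p-q\|$. There are at most $e^{2H(u_k)}$ pairs $(\pi_kp,\pi_{k-1}p)$, so Lemma C.2(i) gives
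$$\mathbb E\sup_pS(\pi_Jp)\lesssim\sum_{k=1}^J\big(\sqrt{nu_kH(u_k)}+H(u_k)\big).$$
The remainder satisfies $S(p)-S(\pi_Jp)\le n\varepsilon+2\max_{q\in T_J}N_q$, where
$$N_q=\sup_{p:\,\|p-q\|\le\varepsilon}\#\{i:p_i\le U_i<q_i\}.$$
Deleting one index lowers $N_q$ by at most one, and can do so only if that index belongs to a fixed maximizing set. Lemma C.2(ii) therefore applies and yields
$$\mathbb E\max_qN_q\le\log\sum_q\mathbb E\,e^{N_q}\le H(\varepsilon)+(e-1)\max_q\mathbb EN_q.$$
It remains to prove that $\mathbb EN_q\lesssim n\varepsilon+\sum_{k=1}^JH(u_k)$ for each $q$.

*Step 2: the remainder.* The expected number of indices with $0<q_i-U_i\le\varepsilon$ is at most $n\varepsilon$. For the other indices, fix $0\le j<J$ and put
$$\delta_i=\mathbf 1\{2^j\varepsilon<q_i-U_i\le2^{j+1}\varepsilon\},\qquad w_i(p)=\min\Big\{1,\frac{|q_i-p_i|}{2^j\varepsilon}\Big\}.$$
Indices with $\delta_i=1$ contribute at most $\sup_p\sum_i\delta_iw_i(p)^2$ to $N_q$. Here and below $p$ ranges over rules with $\|p-q\|\le\varepsilon$. We have $\mathbb E\delta_i\le2^{j-1}\varepsilon$ and $\sum_iw_i(p)^2\le n4^{-j}$.

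Let $\delta'$ be an independent copy of $\delta$, and let $I=\{i:\delta_i+\delta_i'\ge1\}$. Then $\mathbb E|I|\le n2^j\varepsilon$. Given $I$, the variables $\delta'_i$, $i\in I$, are independent with means at least $1/2$.

Put $v_j=2^{\lfloor j/4\rfloor}\varepsilon$. Take a maximal $v_j$-separated set of these rules for the uniform measure on $I$. It supplies at most $e^{H(v_j)}$ vectors $\tilde w\in[0,1]^I$, depending only on $I$, such that every $w(p)$ has some $\tilde w$ with
$$\sum_{i\in I}(w_i(p)-\tilde w_i)^2\le\Delta:=2^{-3j/2}|I|.$$
Since $1-e^{-z}\ge z/2$ on $[0,1]$, each $\tilde w$ satisfies
$$\mathbb E\Big[\exp\Big(\tfrac14\sum_I\tilde w_i^2-\sum_I\delta_i'\tilde w_i^2\Big)\,\Big|\,I\Big]\le1.$$
Let $\Xi$ be the maximum of this exponent over $\tilde w$. Then $\mathbb E\,\Xi\le H(v_j)$, and for every $p$,
$$\sum_i\delta_iw_i(p)^2\le2\sum_I\tilde w_i^2+2\Delta\le16\sum_i\delta'_iw_i(p)^2+8\Xi+18\Delta.$$
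Choose $p$ as a function of $\delta$ alone to nearly maximize the left side, and take expectations:
$$\mathbb E\sup_p\sum_i\delta_iw_i(p)^2\le26\,n\varepsilon\,2^{-j/2}+8H(v_j).$$
Sum over $j$. Each scale $u_k$ occurs as $v_j$ at most four times, which gives the required bound. ∎

**Proof of Theorem 2(ii) and (iii).** Write $\Psi=\Psi_n$, and let $c$ be the constant in Lemma C.1. If $\Psi=0$, the class is a single rule and $D_n=0$. If $\Psi\ge c/2$, use $D_n\le1$. Otherwise let $J\ge1$ be the largest integer with $cu_J>\Psi$. By (1),
$$\mathrm{fat}(\gamma)\le n\Psi^2/\gamma\qquad\text{for }\gamma>\Psi.\tag{6}$$
Lemma C.1(i) then gives $H(u_k)\lesssim kn\Psi^2/u_k$ for $k\le J$. Lemma A.2 yields $D_n\lesssim\Psi J^{3/2}$, which proves (ii).

Under the condition of (iii), there is $\lambda>1$ with $\mathrm{fat}(\lambda\gamma)\le\mathrm{fat}(\gamma)/2$ for all $\gamma>0$. This follows from the two-sided bound at small scales and from $\mathrm{fat}(\gamma)=0$ for $\gamma>1/2$. Lemma C.1(ii) gives $H(u)\lesssim u^{-q}$. Apply Lemma A.2 with $u_J\asymp n^{-1/\max\{2,q+1\}}$. Both sums are geometric, and (iii) follows. ∎

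**Proof of Theorem 3.** We may assume $\Psi_n+1/n<c/2$, as the claim is trivial otherwise. Let $J$ be the largest integer with $cu_J>\Psi_n+1/n$, and put $\varepsilon=u_J$. Write $g_p(x,y)=r(p(x),y)$. Let $P_n$ and $P_n'$ denote averages over the sample and over an independent copy of it.

On the $2n$ covariates, take sup-norm $u_k$-nets of $\mathcal P$ that depend only on the set of these covariates. By Lemma C.1(iii) and (6), the nets at levels $k-1$ and $k$ have log-size at most
$$h_k=Cn\Psi_n^2\log^2(2n)/u_k.$$
Let $q_k$ be a net point within $u_k$ of $\hat p$. Put $p_k=(q_k-u_k)_+\in\mathcal P$, so that $p_0=0$.

On the $2n$ covariates, $\hat p-2u_k\le p_k\le\hat p$. Hence $g_{p_k}\ge g_{\hat p}-2u_k$ by (2). Near-optimality of $\hat p$ gives $P_n(g_{p_k}-g_{\hat p})\le\varepsilon$. Together these imply $P_n|g_{p_k}-g_{\hat p}|\le5u_k$. So $\Delta_k=g_{p_k}-g_{p_{k-1}}$ satisfies $P_n|\Delta_k|\le15u_k$.

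By (2), the posted rule has expected revenue at least $\mathbb E P_n'g_{p_J}-2\varepsilon$. Also $\sup_pR(p,F)\le\mathbb EP_ng_{p_J}+3\varepsilon$. The deficiency is therefore at most
$$5\varepsilon+\sum_{k=1}^J\mathbb E(P_n-P_n')\Delta_k.\tag{7}$$

Fix $\lambda\in(0,1]$ and $z,z'\in[-1,1]$. Let $W$ equal $z-z'-\lambda|z|$ or $z'-z-\lambda|z'|$ with equal probabilities. Its mean is $-\lambda(|z|+|z'|)/2$, and it differs from its mean by at most $\frac32|z-z'|$. Since $(z-z')^2\le2(|z|+|z'|)$, Hoeffding's lemma gives $\mathbb E\,e^{2\lambda W/9}\le1$.

Swap each observation with its copy independently at random. This preserves the joint law and the nets. There are at most $e^{2h_k}$ candidates $\Delta$ for $\Delta_k$, so
$$\mathbb E\max_\Delta\big[(P_n-P_n')\Delta-\lambda P_n|\Delta|\big]\le9h_k/(\lambda n).$$
Optimizing over $\lambda$ bounds the $k$th term of (7) by a constant times $\sqrt{u_kh_k/n}+h_k/n$. Since $J\lesssim\log(2n)$, summing proves the theorem. ∎

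**Proof of the upper bound in Theorem 5.** It suffices to treat $\mathcal V_B$. Write $X_i=Q(T_i)$, where $Q$ is the quantile function of $X$ and the $T_i$ are uniform on $(0,1)$. For $p\in\mathcal V_B$, the function $f=p\circ Q$ has variation at most $B$.

The points $(T_i,U_i/2)$ are uniform on the unit square. Work on the event of Lemma C.3, with displacement $\delta$. Let $f^+(t)$ and $f^-(t)$ be the supremum and infimum of $f$ within distance $\delta$ of $t$. The coupling gives
$$\frac1n\sum_if(T_i)\le\int f^+,\qquad\frac2n\sum_i\mathbf 1\{U_i<f(T_i)\}\ge\int f^--2\delta.$$
Moreover $\int(f^+-f^-)\le2\delta B$. Thus $\mathbb ED_n\le2(B+1)\delta+C/n$, and Theorem 2(i) applies. ∎

## Appendix B. Proofs for lower bounds

**Proof of Theorem 4.** For (i), draw the valuations independently from $\mathrm{ER}(a)$. Each price is independent of its own buyer's valuation, so it earns at most $a$ in expectation. The benchmark has mean $a+G_n(\mathbf x)$.

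For (ii), let $x_1,\dots,x_d$ be $\gamma$-shattered with levels $\ell_j$. Then $[\ell_j-\gamma,\ell_j+\gamma]\subseteq[a,1]$. Put
$$b=a/2,\qquad h=\tfrac15\min\{\gamma,\sqrt{\gamma d/n}\},$$
and let $\varphi_j(y)$ be $(y-\ell_j)/\gamma$ clipped to $[-1,1]$. For $\sigma\in\{\pm1\}^d$, let $X$ be uniform on the $d$ points, and set
$$\mathbb P(Y\ge y\mid X=x_j)=\frac by\big(1+\sigma_jh\varphi_j(y)\big),\qquad y\in[a,1],$$
with the remaining mass at $0$.

Let $Q$ be this conditional law when $h=0$. Relative to $Q$, the conditional law has density $1+\sigma_jhw_j$. Here $w_j=1$ at the atoms $0$ and $1$, and $w_j(y)=\varphi_j(y)-y\varphi_j'(y)$ on $(a,1)$. Since $h|w_j|\le(\gamma+1)/5<1$, the distribution is valid. Also
$$\int w_j^2\,dQ\le2+4b/\gamma\le3/\gamma.$$
By Lemma C.4, flipping one sign changes the law of the sample by at most $\sqrt{6nh^2/(\gamma d)}<1/2$ in total variation. For uniform $\sigma$, every strategy therefore has $\mathbb E[\sigma_j\varphi_j(\check p(x_j))]\le1/2$.

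At $x_j$, any price $u\in[0,1]$ earns at most $b(1+\sigma_jh\varphi_j(u))$. The rule in $\mathcal P$ that realizes $\sigma$ earns $b(1+h)$, so it is optimal among all rules. The average deficiency is at least $bh/2$. Taking the supremum over $\gamma$ and $d$ gives $a\Psi_n/20$. ∎

**Proof of the lower bound in Theorem 5.** By Theorem 4, $\mathscr R_n(\mathcal L)>0$ for each $n$, so we may take $n$ large. Put
$$L=\Big\lfloor\frac{\log_2n}{144}\Big\rfloor,\qquad s=\frac1{16\sqrt L},\qquad\kappa=\frac{e^{-32}}{64},\qquad h=\kappa\sqrt{s/n}.$$

*Step 1: a tree of tents.* For an open interval $I$, let $d_I(x)$ be the distance from $x$ to the complement of $I$. Partition $(0,1)$, up to endpoints, by halving each interval $(2^{-j-1},2^{-j})$, $j\ge1$, and each of their mirror images. Rescaling partitions any interval $I$ into *pieces*. On each piece $I'$, the function $d_I$ is affine and at least $2|I'|$. For $x$ uniform in $I$, the piece containing $x$ satisfies
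$$\mathbb E\log_2(|I|/|I'|)=\sum_{j\ge1}2^{-j}(j+2)=4.\tag{8}$$

A node is a pair $v=(I,f)$ with $f$ affine on $I$. The root, at depth $0$, has $I=(0,1)$ and $f(x)=5/8+x/4$. For each piece $I'$ of $I$, the node has a plus child $(I',f+sd_I)$ and a minus child $(I',f-sd_I)$. Keep only nodes of depth less than $L$ with $|I|\ge n^{-1/4}$. The resulting tree is finite.

Give $v=(I,f)$ a local coordinate and a region:
$$z_v(x,y)=\frac{y-f(x)}{s\,d_I(x)},\qquad Q_v=\{(x,y):x\in I,\ |z_v(x,y)|<2\}.$$
On a piece $I'$ we have $2d_{I'}\le|I'|\le d_I/2$. The regions of the plus children therefore lie in $\{|z_v-1|<1/2\}$, and those of the minus children lie in $\{|z_v+1|<1/2\}$. In particular, the children's regions are disjoint subsets of $Q_v$. All regions lie in $\{1/2<y<1\}$.

*Step 2: the distributions.* Let $\psi$ be the odd function that equals $1$ on $[1/2,3/2]$, vanishes at $0$ and on $[2,\infty)$, and is linear in between. Put $\psi_v=\psi(z_v)$ when $x$ is in the middle half of $I$, and $\psi_v=0$ otherwise.

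The set $E_v=\{\partial_y\psi_v\ne0\}$ lies in $Q_v$ and misses all children's regions. Hence the sets $E_v$ are pairwise disjoint. Since $d_I\ge|I|/4$ on the middle half and $\int(\psi')^2=8$,
$$|\partial_y\psi_v|\le8n^{1/4}/s,\qquad\iint(\partial_y\psi_v)^2\le16/s.\tag{9}$$

Draw independent uniform signs $\sigma_v$, and put $g_\sigma=h\sum_v\sigma_v\psi_v$. Let $X$ be uniform, and set
$$\mathbb P(Y\ge y\mid X=x)=\frac1{4y}+g_\sigma(x,y),\qquad y\in[1/4,1].$$
On $(1/4,1)$ the density is $1/(4y^2)-\partial_yg_\sigma$. It is positive for large $n$ by (9) and disjointness. At covariate $x$, a price $u$ earns at most $1/4+ug_\sigma(x,u)$, with equality for $u\ge1/4$.

*Step 3: a rule in $\mathcal L$ earns at least $1/4+hL/8$ on average.* Call the root active. Call a child of an active node $v$ active if its branch has sign $\sigma_v$ and its slope is within $3/16$ of $1/4$. Define
$$p_\sigma(x)=\frac58+\frac x4+s\sum_{v=(I,f)\text{ active}}\sigma_vd_I(x).$$
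If $w=(I,f)$ is the deepest active node whose interval contains $x$, then $p_\sigma(x)=f(x)+\sigma_wsd_I(x)$. Since $s\le1/16$, the slope of $p_\sigma$ lies in $[0,1/2]$. Its graph over $(0,1)$ lies in the root's region. Thus $p_\sigma\in\mathcal L$.

At the point $(x,p_\sigma(x))$, every active node whose interval contains $x$ has $|z_v-\sigma_v|<1/2$. The only inactive node whose region can contain this point is a child of $w$, and its local coordinate there is $0$. So $g_\sigma(x,p_\sigma(x))/h$ counts the active nodes that have $x$ in the middle half of their interval.

Let $x$ be uniform, and let $I_0\supset I_1\supset\cdots$ be the successive pieces containing it, starting from $I_0=(0,1)$. We use three facts.

- For each $k$, the point $x$ is in the middle half of $I_k$ with probability $1/2$.
- By (8) and Markov's inequality, $\mathbb P(|I_L|<n^{-1/4})\le16L/\log_2n\le1/9$.
- Given $x$, the slopes along the branch selected by $\sigma$ form a symmetric random walk with at most $L$ steps of size $s$. By Kolmogorov's inequality, it moves more than $3/16$ from its start with probability at most $Ls^2/(3/16)^2=1/9$.

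Each of the $L$ depths is therefore counted with probability at least $1/2-2/9>1/4$. Since $p_\sigma\ge1/2$, the average revenue of $p_\sigma$ is at least $1/4+hL/8$.

*Step 4: the seller earns less.* First give the seller a Poisson number of observations with mean $2n$. The observations in the sets $E_v$ form independent Poisson processes. The process on $E_v$ depends only on $\sigma_v$, and the remaining data do not depend on $\sigma$. Hence the posterior means $\beta_v=\mathbb E[\sigma_v\mid\text{data}]$ are independent.

Moreover, $\mathbb E|\beta_v|$ is the total variation distance between the two possible processes on $E_v$. Lemma C.4, (9) and $1/(4y^2)\ge1/4$ give
$$(\mathbb E|\beta_v|)^2\le16nh^2\iint(\partial_y\psi_v)^2\le256\kappa^2.$$
By convexity, $\mathbb E\,e^{32|\beta_v|}\le1+16\kappa e^{32}\le e^{1/4}$.

Fix $x$. The nodes whose intervals contain $x$ form a binary tree with at most $2^L$ root-to-leaf paths, each with at most $L$ nodes. For any price $u$, the nodes with $\psi_v(x,u)\ne0$ lie on one such path. The seller's expected revenue at $x$ thus exceeds $1/4$ by at most
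$$h\,\mathbb E\max_{\text{paths}}\sum_{v\in\text{path}}|\beta_v|\le\frac h{32}\log\big(2^Le^{L/4}\big)\le\frac{hL}{32}.$$

A strategy for $n$ observations can be run on the Poisson sample, except on an event of probability at most $e^{-n/4}$. Its average deficiency is therefore at least
$$hL/8-hL/32-e^{-n/4}\gtrsim(\log n)^{3/4}/\sqrt n.\qquad∎$$

## Appendix C. Auxiliary lemmas

These are known results, stated in the forms used above.

**Lemma C.1.** *There is a universal $c\in(0,1)$ such that the following hold for every class of $[0,1]$-valued functions and every $u\in(0,1)$.*

*(i) (Mendelson and Vershynin, 2003, Theorem 1.) $H(u)\lesssim\mathrm{fat}(cu)\log(2/u)$.*

*(ii) (Rudelson and Vershynin, 2006, Theorem 1.3.) If $\mathrm{fat}(\lambda\gamma)\le\mathrm{fat}(\gamma)/2$ for some $\lambda>1$ and all $\gamma>0$, then $H(u)\le C_\lambda\,\mathrm{fat}(cu)$.*

*(iii) (Alon et al., 1997.) On any $m$ points, a subset that is $u$-separated in the sup norm has log-size $\lesssim\mathrm{fat}(cu)\log^2(2m/u)$.*

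**Lemma C.2** (Boucheron, Lugosi and Massart, 2013, Chapter 2 and Theorem 6.12).

*(i) Suppose that each of $S_1,\dots,S_m$ is a sum of independent centered variables bounded by $2$ and has variance at most $v$. Then $\mathbb E\max_jS_j\lesssim\sqrt{v\log m}+\log m$.*

*(ii) Let $N\ge0$ be a function of independent variables, and let $N^{(i)}$ be a function of all but the $i$th. If $0\le N-N^{(i)}\le1$ and $\sum_i(N-N^{(i)})\le N$, then $\log\mathbb E\,e^N\le(e-1)\mathbb EN$.*

**Lemma C.3** (Leighton and Shor, 1989; in this form, García Trillos and Slepčev, 2015). *Take $n\ge2$ independent uniform points in the unit square. With probability at least $1-C/n$, their empirical distribution can be coupled with the uniform distribution so that no mass moves farther than $\delta=C(\log n)^{3/4}/\sqrt n$.*

**Lemma C.4** (standard Hellinger bounds). *For finite measures, write $\mathrm{Hel}^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The squared total variation distance between i.i.d. samples of size $n$ from $P$ and $Q$ is at most $n\,\mathrm{Hel}^2(P,Q)$. Between Poisson processes with intensities $P$ and $Q$, it is at most $\mathrm{Hel}^2(P,Q)$. For $|z|\le w$ and $w>0$, we have $(\sqrt{w+z}-\sqrt{w-z})^2\le2z^2/w$.*
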